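\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rank}
\renewcommand{\theenumi}{\alph{enumi}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Finite generation of homotopy groups]{Finite generation of homotopy groups via a product formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Su and Wu proved that a closed $n$-manifold or a finite $n$-complex whose fundamental group is virtually a Poincar\'e duality group of dimension at least $n-1$ is either aspherical or has an infinitely generated homotopy group, in degree at most $[n/2]$ for a manifold. They also proved that a group of type F is a Poincar\'e duality group if it is the fundamental group of a closed manifold with finitely generated homotopy groups. We give a short proof of these theorems and their companions. It rests on an elementary direct sum formula for cohomology with group ring coefficients, followed by a count of ranks. The count replaces the Gottlieb--Quinn fibration theorem and the theorem of Farrell on which earlier proofs depend.
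\end{abstract}

\maketitle

\section*{Introduction}

By work of Serre \cite{Se53}, a simply connected finite complex has finitely generated homotopy groups. This can fail once the fundamental group is infinite, as $\pi_2(S^1\vee S^2)$ shows. Damian \cite{Da09} proved that it does fail for every non-aspherical finite $n$-complex whose fundamental group is polycyclic of Hirsch length at least $n-1$. Su and Wu \cite{SW} extended Damian's results to virtually Poincar\'e duality groups, and found that the relevant invariant of the fundamental group $G$ is $H^*(G,\Z G)$.

This paper derives the theorems of Su and Wu from one formula. If $\pi_1(X)=G$ and the universal cover $\wt X$ has finitely generated homology in degrees $\le m$, then
\begin{equation}\label{eq:intro}\tag{$*$}
H^i(X,\Z G)\;\cong\bigoplus_{p+q=i}H^q\bigl(\wt X,\,H^p(G,\Z G)\bigr)
\qquad\text{for } i\le m .
\end{equation}
Thus, in this range, cohomology with $\Z G$ coefficients does not distinguish $X$ from the product $K(G,1)\times\wt X$. Nothing is assumed about $G$.

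The theorems below carry the same letters as in \cite{SW}, and each implies its counterpart there. We begin with the main theorem for manifolds.

\begin{main}\label{A}
Let $G$ be the fundamental group of a closed $n$-manifold $M$.
\begin{enumerate}
\item Suppose that $G$ is of type F and is not a Poincar\'e duality group. Then some $\pi_i(M)$ with $i\ge2$ is not finitely generated. If $H^p(G,\Z G)$ is finitely generated for every $p<n/2$, one can take $i\le[n/2]$.
\item Suppose that $G$ is a duality group of dimension $d\ge n-1$ and that $M$ is not aspherical. Then some $\pi_i(M)$ with $2\le i\le[n/2]$ is not finitely generated.
\end{enumerate}
\end{main}

A finite cover of $M$ has the same dimension and the same universal cover. It is therefore enough for a subgroup of finite index in $G$ to satisfy the hypotheses on $G$.

For an arbitrary fundamental group we can determine $H^*(G,\Z G)$ completely as a graded abelian group.

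\begin{main}\label{B}
Let $G$ be the fundamental group of a closed $n$-manifold $M$ with $\pi_i(M)$ finitely generated for all $i\ge2$. Then there is an integer $d\le n$ such that $H^d(G,\Z G)\cong\Z$ and $H^p(G,\Z G)=0$ for $p\ne d$. If $d\ge n-1$, then $M$ is aspherical and $d=n$.
\end{main}

\begin{rem}
In particular every $H^p(G,\Z G)$ is then finitely generated. If these groups vanish for $p\le e$, then $n>e$. If also $n\le e+2$, then $M$ is aspherical, and so $G$ is a Poincar\'e duality group of dimension $n$. These are the assertions of \cite[Theorem B]{SW}.
\end{rem}

Next come the results for complexes. They hold for any complex of finite dimension, whether or not it is finite.

\begin{main}\label{C}
Let $X$ be an $n$-dimensional CW-complex whose fundamental group is virtually a Poincar\'e duality group of dimension $d\ge n-1$. If $\pi_i(X)$ is finitely generated for $2\le i\le n$, then $d\le n$, the complex $X$ is aspherical, and $\pi_1(X)$ is torsion-free.
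\end{main}

\begin{main}\label{D}
Let $G$ be the fundamental group of a CW-complex $X$ of dimension at most $n$. If $H^p(G,\Z G)\neq0$ for some $p>n$, then some $\pi_i(X)$ with $2\le i\le n$ is not finitely generated.
\end{main}

The last theorem concerns realization. Its second part is a special case of a theorem of Farrell \cite[Theorem 3]{Fa75}.

\begin{main}\label{E}
Suppose that $G$ is of type F and that every $H^p(G,\Z G)$ is finitely generated. Then
\begin{enumerate}
\item $G$ is the fundamental group of a closed manifold all of whose higher homotopy groups are finitely generated;
\item $G$ is a Poincar\'e duality group.
\end{enumerate}
\end{main}

There are two earlier routes to Theorem~\ref{A}. Su and Wu combine a series of lemmas on $\Ext$ groups and a spectral sequence with the fibration theorem for Poincar\'e spaces, due to Quinn and Gottlieb \cite{Go79}. Stark \cite{St95} had used the fibration theorem in a similar way. To treat complexes, Su and Wu first thicken them to manifolds.

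The second route, due to Hillman \cite[Lemmas 2--4 and Theorem 5]{Hi13}, is the shortest that we know of and the closest to ours. He too begins with lemmas on $\Ext$ groups. An induction in the universal coefficient spectral sequence then shows that $H^*(G,\Z G)$ is finitely generated in each degree and nonzero. Finally he invokes Farrell's theorem to conclude that $G$ is a Poincar\'e duality group. His Lemma~4 contains our Lemma~\ref{lem:half}; see also \cite[Corollary 4.1.3]{Hi02}.

Formula \eqref{eq:intro} removes the $\Ext$ lemmas, the spectral sequence and the induction. Because it is a direct sum decomposition, it also reduces the last step to comparing ranks and torsion of two finitely generated abelian groups. Neither Farrell's theorem nor the fibration theorem is needed, and complexes are treated directly. We use only the textbook results listed in Section~\ref{sec:basic}, together with regular neighbourhoods for Theorem~\ref{E}.

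Two of the ideas are borrowed. The first is the untwisting of a diagonal action on $N\otimes\Z G$ \cite[III.5.7]{Br82}. It is applied to one module $N$ at a time in \cite[Lemma 2]{Hi13}, where the argument is attributed to Farrell, and in \cite[Lemma 2.1]{SW}. We apply it to the whole cochain complex at once. The second is to deduce duality for the factors from a product formula. This appears in Klein's work on dualizing spectra \cite{Kl01} and, for rational Gorenstein spaces, in F\'elix--Halperin \cite{FH}. One may view \eqref{eq:intro} as an elementary integral analogue of their formulas, valid in a range of degrees.

\section{Definitions and standard results}\label{sec:basic}

Spaces are connected and have the homotopy type of CW-complexes. Manifolds need not be smooth or orientable. Coefficients are integral unless indicated, and ``finitely generated'' refers to abelian groups unless a ring is specified. Undecorated $\Hom$, $\Ext$ and $\otimes$ are taken over $\Z$. Chain and cochain complexes vanish in negative degrees.

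\begin{defn}
A group $G$ is of \textbf{type F} if there is a finite $K(G,1)$. It is of \textbf{type FP} if $\Z$ has a resolution of finite length by finitely generated projective $\Z G$-modules; type F implies type FP. A group of type FP is a \textbf{duality group} of dimension $d$ if $H^p(G,\Z G)$ is zero for $p\ne d$ and torsion-free for $p=d$. It is a \textbf{Poincar\'e duality group} if moreover $H^d(G,\Z G)\cong\Z$.
\end{defn}

For finitely presented $G$, the last notion agrees with the one in \cite{SW}, which asks that $K(G,1)$ be a finitely dominated Poincar\'e complex \cite[VIII.7 and VIII.10]{Br82}. For any group, $H^0(G,\Z G)$ is $0$ or $\Z$.

\begin{thm}[{Serre \cite{Se53}, \cite[Section 9.6]{Sp66}}]\label{thm:serre}
Let $0\le m\le\infty$. The groups $\pi_i(X)$ with $2\le i\le m$ are all finitely generated if and only if the groups $H_i(\wt X)$ with $i\le m$ are.
\end{thm}

By the Hurewicz and Whitehead theorems, $X$ is aspherical if and only if $H_i(\wt X)=0$ for all $i\ge2$.

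\begin{thm}[Poincar\'e duality, see \cite{Sp93}]\label{thm:pd}
If $M$ is a closed $n$-manifold with fundamental group $G$, then $H^i(M,\Z G)\cong H_{n-i}(\wt M)$ for all $i$.
\end{thm}

Orientability plays no role here: the twist of $\Z G$ by the orientation character $w$ is isomorphic to $\Z G$, via $g\mapsto w(g)g$.

We need two facts from homological algebra. First, over any ring, a map between free chain complexes that induces isomorphisms on homology is a chain homotopy equivalence \cite[I.8.4]{Br82}. Second, let $C$ be a chain complex of free abelian groups and $D$ a cochain complex of abelian groups. The split K\"unneth and universal coefficient sequences \cite[I.0.8]{Br82} give
\begin{equation}\label{eq:kunneth}
H^i\bigl(\Hom(C,D)\bigr)\cong\bigoplus_{p+q=i}H^q\bigl(C,H^p(D)\bigr),
\end{equation}
where, for any abelian group $B$,
\begin{equation}\label{eq:uct}
H^q(C,B)\cong\Hom(H_q(C),B)\oplus\Ext(H_{q-1}(C),B).
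\end{equation}

\section{The product formula}

We prove \eqref{eq:intro} for any regular covering. The idea is to put two $G$-actions on one cochain complex. Each action computes one side of the formula, and the two are isomorphic on a subcomplex that carries all the cohomology in the relevant range.

\begin{thm}\label{thm:prod}
Let $Y\to X$ be a regular covering with deck group $G$, and let $0\le m\le\infty$. If $H_q(Y)$ is finitely generated for all $q\le m$, then for $i\le m$ there is an isomorphism of abelian groups
\[
H^i(X,\Z G)\cong\bigoplus_{p+q=i}H^q\bigl(Y,H^p(G,\Z G)\bigr).
\]
The coefficients on $Y$ are constant.
\end{thm}

\begin{proof}
Let $F\to\Z$ be a free resolution over $\Z G$. For a cochain complex $N$ of $\Z G$-modules, let $\HH^*(N)$ be the cohomology of the total complex of $\Hom_G(F,N)$. Since $F$ is free, $\HH^*$ takes short exact sequences to long exact sequences. Moreover
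\begin{equation}\label{eq:vanish}
H^j(N)=0\text{ for all }j\le m\quad\Longrightarrow\quad\HH^j(N)=0\text{ for all }j\le m.
\end{equation}
Indeed, each $\Hom_G(F_p,N)$ is then exact in degrees $\le m$. So we can clear the components on $F_0,\dots,F_j$ of a cocycle of total degree $j\le m$, one after another, by subtracting coboundaries.

Let $C$ be the singular chain complex of $Y$, a complex of free $\Z G$-modules, and put $K=\Hom(C,\Z G)$. We write $K_\Delta$ and $K_0$ for $K$ with the respective actions
\[
(h\varphi)(c)=h\,\varphi(h^{-1}c)\qquad\text{and}\qquad(h\varphi)(c)=h\,\varphi(c),\qquad h\in G.
\]

\emph{Step 1: the two sides.} We have $\Hom_G(F,K_\Delta)=\Hom_G(F\otimes C,\Z G)$, where $G$ acts diagonally on $F\otimes C$. The augmentation $F\otimes C\to C$ is a homology isomorphism of free $\Z G$-complexes, hence a homotopy equivalence. So $\HH^i(K_\Delta)$ is the left side of the formula. We also have $\Hom_G(F,K_0)=\Hom(C,\Hom_G(F,\Z G))$. So $\HH^i(K_0)$ is the right side, by \eqref{eq:kunneth}.

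\emph{Step 2: a common subcomplex.} Let $L=\Hom(C,\Z)\otimes\Z G$. We regard $L$ as a subcomplex of $K$ by identifying $\alpha\otimes g$ with the cochain $c\mapsto\alpha(c)g$. Both actions preserve $L$. Writing $(h\alpha)(c)=\alpha(h^{-1}c)$, we have
\[
h(\alpha\otimes g)=h\alpha\otimes hg\ \text{ in }L_\Delta,\qquad
h(\alpha\otimes g)=\alpha\otimes hg\ \text{ in }L_0 .
\]
Hence $\alpha\otimes g\mapsto g\alpha\otimes g$ is an isomorphism $L_0\to L_\Delta$ of complexes of $\Z G$-modules.

\emph{Step 3: $H^j(K/L)=0$ for $j\le m$.} For this we may forget the actions. Choose free resolutions $0\to R_q\to S_q\to H_q(C)\to0$ over $\Z$, finitely generated for $q\le m$. Let $P$ be their direct sum, graded by $P_q=S_q\oplus R_{q-1}$. Lift $S_q$ to cycles of $C$, and lift $R_q$ to chains bounded by the corresponding cycles. This defines a homology isomorphism $P\to C$, hence a homotopy equivalence over $\Z$. The additive functor
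\[
Q(-)=\Hom(-,\Z G)\big/\bigl(\Hom(-,\Z)\otimes\Z G\bigr)
\]
preserves chain homotopies and vanishes on finitely generated free abelian groups. So $K/L=Q(C)$ is homotopy equivalent to $Q(P)$, which is zero in degrees $\le m$.

By Step 3 and \eqref{eq:vanish}, the inclusion $L\subset K$ induces an isomorphism on $\HH^i$ for $i\le m$, for either action. By Step 2,
\[
\HH^i(K_\Delta)\cong\HH^i(L_\Delta)\cong\HH^i(L_0)\cong\HH^i(K_0),
\]
and Step 1 identifies the two ends.
\end{proof}

\begin{rem}
The range is sharp. For the universal covering of $S^1\vee S^2$ the hypothesis holds with $m=1$. In degree $2$ the left side is $\Z G$ and the right side is $0$.
\end{rem}

\section{Closed manifolds}

Let $M$ be a closed $n$-manifold with fundamental group $G$, and write $A^p=H^p(G,\Z G)$. If $H_q(\wt M)$ is finitely generated for $q\le m$, then Theorems~\ref{thm:pd} and~\ref{thm:prod} give
\begin{equation}\label{eq:mfd}
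H_{n-i}(\wt M)\cong\bigoplus_{p+q=i}H^q(\wt M,A^p)\qquad\text{for }i\le m.
\end{equation}
We use this twice, with $m=[n/2]$ and with $m=\infty$.

\begin{lem}\label{lem:half}
If $\pi_i(M)$ is finitely generated for $2\le i\le[n/2]$ and $A^p$ is finitely generated for $p<n/2$, then $\pi_i(M)$ is finitely generated for all $i\ge2$.
\end{lem}

\begin{proof}
By Serre's theorem, $H_j(\wt M)$ is finitely generated for $j\le n/2$, so \eqref{eq:mfd} holds with $m=[n/2]$. For $i<n/2$ its right side is finitely generated, by \eqref{eq:uct}. Hence $H_j(\wt M)$ is also finitely generated for $j>n/2$. Now apply Serre's theorem again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Put $H=\bigoplus_jH_j(\wt M)$ and $A=\bigoplus_pA^p$. By Serre's theorem, $H$ is finitely generated and \eqref{eq:mfd} holds for all $i$. The terms with $q=0$ show that $A^p$ is a direct summand of $H_{n-p}(\wt M)$. So $A$ is finitely generated, and $A^p=0$ for $p>n$. Summing \eqref{eq:mfd} over $i$ and using \eqref{eq:uct}, we get
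\begin{equation}\label{eq:count}
H\cong\Hom(H,A)\oplus\Ext(H,A).
\end{equation}

Taking ranks gives $\rk H=\rk H\cdot\rk A$. Since $H_0(\wt M)=\Z$ is a summand of $H$, it follows that $A\cong\Z\oplus T$ with $T$ finite. Now $\Hom(H,\Z)\oplus\Ext(H,\Z)\cong H$, and $T$ is a summand of $\Hom(H,T)$. So \eqref{eq:count} exhibits $H\oplus T$ as a summand of $H$. Comparing the orders of the torsion subgroups gives $T=0$.

Thus $A\cong\Z$, and $A$ is concentrated in a single degree $d\le n$. Formula \eqref{eq:mfd} becomes
\[
H_j(\wt M)\cong H^{n-d-j}(\wt M).
\]
If $d\ge n-1$, the right side is zero for $j\ge2$, so $M$ is aspherical. The case $j=0$ then forces $d=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
(a) If all higher homotopy groups of $M$ were finitely generated, Theorem~\ref{B} would make the type F group $G$ a Poincar\'e duality group. This proves the first assertion. The second follows from the first and Lemma~\ref{lem:half}.

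(b) Suppose that $\pi_i(M)$ is finitely generated for $2\le i\le[n/2]$. If $1\le p<n/2$, then $p<n-1\le d$, so $A^p=0$. The group $A^0$ is $0$ or $\Z$. By Lemma~\ref{lem:half}, all higher homotopy groups of $M$ are finitely generated. The degree provided by Theorem~\ref{B} must be $d$, and $d\ge n-1$. So $M$ is aspherical, contrary to assumption.
\end{proof}

\begin{rem}
The computation of $A$ used only duality and the finite generation of the homology of the cover. Let $X$ be a Poincar\'e duality space with fundamental group $\pi$ and orientation character $w$. Let $\nu\subset\ker w$ be a normal subgroup of $\pi$ whose associated cover has finitely generated homology. The same computation shows that $G=\pi/\nu$ has $H^*(G,\Z G)\cong\Z$, concentrated in one degree.

Hillman asks for an algebraic proof of this conclusion when $\nu$ is any normal subgroup such that $C_*(\wt X)$ is finitely dominated over $\Z\nu$ \cite[after Corollary 4.1.3]{Hi02}. The argument above provides one. If $w$ is nontrivial on $\nu$, first intersect both $\pi$ and $\nu$ with $\ker w$; this preserves $G$ and the finite domination.
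\end{rem}

\section{CW-complexes}

Let $X$ be a CW-complex of dimension at most $n$ with fundamental group $G$, and suppose that $\pi_i(X)$ is finitely generated for $2\le i\le n$. The homology of $\wt X$ is finitely generated in degrees $\le n$ by Serre's theorem, and is zero in higher degrees. So Theorem~\ref{thm:prod} applies with $m=\infty$. Since $H^i(X,\Z G)=0$ for $i>n$, we obtain
\begin{equation}\label{eq:cw}
H^q\bigl(\wt X,H^p(G,\Z G)\bigr)=0\qquad\text{whenever }p+q>n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{C}]
Apply \eqref{eq:cw}, with $p=d$, to a finite cover of $X$ whose fundamental group is a Poincar\'e duality group of dimension $d$. It gives $H^q(\wt X)=0$ for $q>n-d$. As $H^0(\wt X)\neq0$, we have $d\le n$. As $d\ge n-1$, we have $H^q(\wt X)=0$ for $q\ge2$. The homology of $\wt X$ is finitely generated, so \eqref{eq:uct} gives $H_q(\wt X)=0$ for $q\ge2$. Hence $X$ is aspherical. A group with a finite-dimensional $K(G,1)$ is torsion-free \cite[VIII.2]{Br82}.
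\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
This is the contrapositive of the case $q=0$ of \eqref{eq:cw}.
\end{proof}

For Theorem~\ref{E} we use the same manifold as \cite{SW}.

\begin{proof}[Proof of Theorem~\ref{E}]
Choose a finite simplicial $K(G,1)$, say $X$, and an integer $k\ge\max(2,\dim X)$. Let $M$ be the boundary of a regular neighbourhood $W$ of $X$ in $\R^{2k+2}$. Then $W\simeq X$, and $W\setminus X$ deformation retracts to $M$. Since $X$ has codimension at least $k+2$, general position shows that $M$ is connected and that $\pi_i(M)\cong\pi_i(W)$ for $i\le k$.

Thus $M$ is a closed $(2k+1)$-manifold with fundamental group $G$ and with $\pi_i(M)=0$ for $2\le i\le k$. Lemma~\ref{lem:half} gives (a), and Theorem~\ref{B} then gives (b).
\end{proof}

\end{document}
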